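\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title[Convex solutions to the Lagrangian mean curvature flow]
{Interior regularity for convex viscosity solutions to the Lagrangian mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B65; 35K55; 53E10; 53D12}
\keywords{Regularity, viscosity solutions, Hessian estimates, Lagrangian mean curvature flow}

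\begin{document}

\begin{abstract}
We show that viscosity solutions to the potential equation of the Lagrangian mean curvature flow are smooth if they are convex in space. The result is local, holds in every dimension, and needs no condition on the phase. We also bound the Hessian by the exponential of the square of the gradient. Examples show that this growth is optimal, and that the bound fails if convexity is weakened to $D^2u\ge-\eps I$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns local regularity for the parabolic equation
\begin{equation}\label{eq:flow}
u_t=F(D^2u):=\sum_{i=1}^n\arctan\lambda_i(D^2u),
\end{equation}
where $\lambda_i$ denote the eigenvalues of the spatial Hessian. For a smooth solution, the gradient graphs $\{(x,Du(x,t))\}\subset\R^n\times\R^n$ are Lagrangian and move by mean curvature, up to reparametrization. The quantity $F(D^2u)$ is their phase. Solutions of the form $w(x)+\Theta t$ correspond to the special Lagrangian equation $F(D^2w)=\Theta$.

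Equation \eqref{eq:flow} degenerates when the Hessian is large, that is, when the gradient graph is nearly vertical. For the special Lagrangian equation this degeneracy produces singular solutions, as shown by Nadirashvili--Vl\u{a}du\c{t} \cite{NV}, Wang--Yuan \cite{WY} and Mooney--Savin \cite{MSa}. Convexity excludes them. Chen--Warren--Yuan \cite{CWY} found an interior Hessian estimate for smooth convex solutions, and Chen--Shankar--Yuan \cite{CSY} proved that convex viscosity solutions are analytic. Bhattacharya--Shankar \cite{BS1,BS2} treated variable phases, including soliton equations of the flow. Semi-convex solutions are studied by Mooney--Shankar \cite{MSh} and Fan \cite{Fan}.

For the flow itself, the theory of convex solutions is mainly global. Smoczyk--Wang \cite{SW} proved long-time existence on flat tori. Chau--Chen--He \cite{CCH} and Chau--Chen--Yuan \cite{CCY} constructed smooth entire solutions, in the latter case from any convex initial potential of class $C^{1,1}_{\rm loc}$. The interior estimates of Nguyen--Yuan \cite{NY} start from a Hessian bound, and the Hessian estimates of Bhattacharya--Wall \cite{BW} require a large phase. To our knowledge, the parabolic counterpart of \cite{CWY,CSY} has remained open for $n\ge2$.

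\begin{problem}\label{prob}
Is every spatially convex viscosity solution to \eqref{eq:flow} smooth in the interior? If so, how does the gradient control the Hessian?
\end{problem}

We answer both questions. Throughout, $\Omega\subset\R^n$ is a convex open set, $J$ is an open interval, and viscosity solutions are continuous. We call $u$ \emph{convex} if $u(\cdot,t)$ is convex for every $t$.

\begin{theorem}[Regularity]\label{thm:reg}
Let $n\ge1$. Every convex viscosity solution to \eqref{eq:flow} in $\Omega\times J$ belongs to $C^\infty(\Omega\times J)$.
\end{theorem}

\begin{theorem}[Hessian estimate]\label{thm:est}
Let $u$ be as in Theorem \ref{thm:reg}, and let $B_R(x_0)\times(t_0-R^2,t_0]\subset\Omega\times J$. Then
\begin{equation}\label{eq:est}
|D^2u(x_0,t_0)|\le\exp\left[C(n)\left(1+\frac{\|Du(\cdot,t_0)\|^2_{L^\infty(B_R(x_0))}}{R^2}\right)\right].
\end{equation}
\end{theorem}

Neither the square in \eqref{eq:est} nor the lower bound $D^2u\ge0$ can be improved.

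\begin{theorem}[Optimality]\label{thm:ex}
{\rm (1)} For $n\ge1$ and $M\ge4$, there is a smooth convex solution to \eqref{eq:flow} on $\R^n\times[0,\infty)$ with $|Du|\le M$ and $\sup|D^2u(\cdot,1)|\ge e^{M^2/8}$.

{\rm (2)} For $n\ge2$ and $\eps>0$, there is a smooth solution to \eqref{eq:flow} in some cylinder $B_R\times[0,T)$, with bounded gradient and $D^2u\ge-\eps I$, such that $\sup_{B_{R/2}}|D^2u(\cdot,t)|\to\infty$ as $t\uparrow T$.
\end{theorem}

Theorem \ref{thm:reg} also removes the assumption $u_0\in C^{1,1}_{\rm loc}$ from the existence theorem for convex data in \cite{CCY}.

\begin{corollary}\label{cor}
For any convex $u_0:\R^n\to\R$, the viscosity solution to \eqref{eq:flow} with initial value $u_0$ is convex, and it is smooth for $t>0$.
\end{corollary}

\begin{remark}
When $n=1$, the function $u_x$ solves graphical curve shortening flow, and \eqref{eq:est} has the form of the sharp gradient estimate of Colding--Minicozzi \cite{CM}. In any dimension, applying Theorem \ref{thm:reg} to $w(x)+\Theta t$ recovers the smoothness theorem of \cite{CSY}.
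\end{remark}

Let us describe the proof. We rotate the graph of the subdifferential by the angle $\pi/4$, using the Legendre transform as in \cite{CSY}. The new potential is
\[
v(\cdot,t)=\big(u(\cdot,t)+|x|^2/2\big)^*,\qquad 0\le D^2v\le I.
\]
Singularities of $u$ correspond to points where $\det D^2v=0$. A priori these points can fill a set of positive measure, as they do when $u$ has a corner.

We first show that $v$ solves a uniformly parabolic equation everywhere, including on that set. Here we adapt the mollification argument of \cite{CSY}. The new equation is neither concave nor convex, so we obtain smoothness by combining a blow-up with a small perturbation theorem, as is done in the elliptic case in \cite[Section 4]{Fan}. No monotonicity formula is needed. A blow-up limit agrees, from any starting time, with the smooth entire solution of \cite{CCY}, and this forces it to be quadratic.

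It remains to show that $\det D^2v$ does not vanish. The $n$-th root of the Jacobian of the projection of the graph to the $x$-plane is comparable to $(\det D^2v)^{1/n}$. We approximate it by tilting the plane slightly. The approximations are positive supersolutions of the linearized equation, so we do not need a constant rank theorem. By Legendre duality, the measure $\det D^2v\,\dd y$ corresponds to the Lebesgue measure $\dd x$. Thus the supersolutions cannot be small everywhere on a section of $v$. A chain of weak Harnack inequalities carries this information to the point of interest. Harnack chains in rotated coordinates were used for the elliptic equation in \cite{MSh}. Our chain must travel a distance of order $M=\|Du\|_{L^\infty}$ in a bounded time. It therefore has about $M^2$ links, which explains \eqref{eq:est}.

\bigskip
\noindent{\bf Organization.}
Section \ref{sec:pre} sets up the rotation and states the results that we quote. Section \ref{sec:graph} shows that the rotated potential is smooth. Theorems \ref{thm:reg} and \ref{thm:est} and Corollary \ref{cor} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:ex} in Section \ref{sec:ex}.

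\section{Preliminaries}\label{sec:pre}

Set $\Lambda=n\pi/2$. Since $|F|<\Lambda$, every viscosity solution to \eqref{eq:flow} satisfies
\begin{equation}\label{eq:timeLip}
|u(x,t)-u(x,s)|\le\Lambda|t-s|.
\end{equation}
The equation is invariant under translations, under addition of affine functions of $x$, and under the scaling $u\mapsto r^{-2}u(rx,r^2t)$. The operator $F$ is increasing, with $DF(A)=(I+A^2)^{-1}$. It is concave on $\{A\ge0\}$, because $\arctan$ is concave on $[0,\infty)$.

\subsection{The Lewy--Yuan rotation}\label{sub:rot}
Let $u$ be continuous and convex on $B_1\times J$, and write $\partial u$ for its subdifferential in $x$. Put $U=u+|x|^2/2$ and
\begin{equation}\label{eq:v}
v(y,t)=\max_{x\in\overline B_{1/2}}\big(x\cdot y-U(x,t)\big),\qquad (y,t)\in\R^n\times J.
\end{equation}
The function being maximized is uniformly concave. It has a unique maximizer $X(y,t)$, and
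\begin{equation}\label{eq:strong}
v(y,t)\ge x\cdot y-U(x,t)+\tfrac12|x-X(y,t)|^2\qquad\text{for all }x\in\overline B_{1/2}.
\end{equation}
We use the following elementary properties.

\smallskip
(P1) The function $v(\cdot,t)$ is convex, and $Dv=X$ is $1$-Lipschitz in $y$. Hence $0\le D^2v\le I$ almost everywhere.

(P2) For $x\in B_{1/2}$, we have $X(y,t)=x$ if and only if $y-x\in\partial u(x,t)$.

(P3) If $u(\cdot,t)$ is replaced by a convex function at uniform distance at most $\delta$ from it, then $v$ changes by at most $\delta$, and $X$ changes by at most $\sqrt{2\delta}$. The second claim follows by adding the two inequalities \eqref{eq:strong}.
\smallskip

By (P1) and (P3), $v$ and $X$ are continuous in $(y,t)$. Thus
\[
\cO=\{(y,t):|X(y,t)|<1/2\}
\]
is open. Define
\[
G(P)=F(2P-I)-n\pi/4.
\]
Since $\arctan(\mu^{-1}-1)+\arctan(2\mu-1)=\pi/4$ for $\mu>0$, we have
\begin{equation}\label{eq:FG}
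F(P^{-1}-I)=-G(P)\qquad\text{for }P>0.
\end{equation}
The equation $v_t=G(D^2v)$ says exactly that
\begin{equation}\label{eq:ubar}
\bar u(z,t)=v(\sqrt2\,z,t)-\frac{|z|^2}{2}+\frac{n\pi}{4}t
\end{equation}
solves \eqref{eq:flow}. Up to sign and a function of $t$, this is the potential of the graph of $\partial u$ after rotation by $\pi/4$. Note that $D^2\bar u=2D^2v-I$, so $-I\le D^2\bar u\le I$.

\subsection{Results from parabolic theory}
We shall use the four results below.

\begin{theorem}[Krylov {\cite[Appendix 2]{K}}]\label{thm:K}
Let $w(x,t)$ be continuous, convex in $x$ and nonincreasing in $t$. For almost every $(x,t)$, there are $p\in\R^n$, $a\in\R$ and a symmetric matrix $P\ge0$ such that
\[
w(x+h,t+k)=w(x,t)+p\cdot h+ak+\tfrac12Ph\cdot h+o(|h|^2+|k|).
\]
\end{theorem}

\begin{theorem}[Chau--Chen--Yuan {\cite[Theorem 1.1]{CCY}}]\label{thm:CCY}
Suppose that $-I\le D^2w_0\le I$ on $\R^n$. Then \eqref{eq:flow} has a solution $w\in C(\R^n\times[0,\infty))$ with initial value $w_0$, which is smooth for $t>0$ and satisfies $|D^3w|^2\le C(n)/t$.
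\end{theorem}

The next result is the parabolic form of Savin's small perturbation theorem \cite{Sa}.

\begin{theorem}[Y. Wang \cite{Wa}]\label{thm:W}
Let $H$ be a smooth elliptic operator on symmetric matrices with $H(0)=0$ and $DH(0)>0$. There is $\delta>0$ such that every viscosity solution to $w_t=H(D^2w)$ in $B_1\times(-1,0]$ with $|w|\le\delta$ lies in the parabolic H\"older class $C^{2,1/2}$ on $B_{1/2}\times(-1/4,0]$.
\end{theorem}

\begin{theorem}[Krylov--Safonov weak Harnack inequality; see {\cite[Chapter VII]{L}}]\label{thm:KS}
There are constants $p\in(0,1]$ and $C_0\ge1$, depending only on $n$, with the following property. Let $\psi\ge0$ be smooth near $\overline B_{4r}(y)\times[s-2r^2,s+2r^2]$, and suppose that $\psi_t\ge a^{ij}\psi_{ij}$ there, with $I\le(a^{ij})\le2I$. Then
\begin{equation}\label{eq:WH}
\left(\fint_{B_r(y)\times[s-r^2,s]}\psi^p\right)^{1/p}\le C_0\inf_{B_{2r}(y)\times[s+r^2,s+2r^2]}\psi .
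\end{equation}
\end{theorem}

\section{Smoothness of the gradient graph}\label{sec:graph}

In this section, $u$ is a convex viscosity solution to \eqref{eq:flow} in $B_1\times J$, and $v$, $X$, $\cO$ are as in Section \ref{sub:rot}.

\subsection{The rotated equation}

\begin{proposition}\label{prop:eq}
The function $v$ is a viscosity solution to $v_t=G(D^2v)$ in $\cO$.
\end{proposition}

\begin{proof}
\emph{Step 1: $v$ is a subsolution.}
Let a smooth function $\varphi$ touch $v$ from above at $(y_0,t_0)\in\cO$. Put $a=\varphi_t(y_0,t_0)$, $P=D^2\varphi(y_0,t_0)$ and $x_0=X(y_0,t_0)$. By (P1), we have $D\varphi(y_0,t_0)=x_0$ and $P\ge0$. Let $P_\eps=P+\eps I$ with $\eps>0$. There is a constant $C_\eps$ such that, near $(y_0,t_0)$,
\begin{align*}
v(y,t)\le{}& v(y_0,t_0)+x_0\cdot(y-y_0)+\tfrac12P_\eps(y-y_0)\cdot(y-y_0)\\
&+a(t-t_0)+C_\eps(t-t_0)^2.
\end{align*}
For $x$ near $x_0$, we use $U(x,t)\ge x\cdot y-v(y,t)$ with $y=y_0+P_\eps^{-1}(x-x_0)$. This gives
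\begin{align*}
U(x,t)\ge{}& U(x_0,t_0)+y_0\cdot(x-x_0)+\tfrac12P_\eps^{-1}(x-x_0)\cdot(x-x_0)\\
&-a(t-t_0)-C_\eps(t-t_0)^2,
\end{align*}
with equality at $(x_0,t_0)$. Since $u$ is a supersolution, \eqref{eq:FG} yields
\[
-a\ge F(P_\eps^{-1}-I)=-G(P_\eps).
\]
Letting $\eps\to0$, we obtain $a\le G(P)$.

\smallskip
\emph{Step 2: mollifications of $u$ are subsolutions.}
By \eqref{eq:timeLip}, Theorem \ref{thm:K} applies to $u-\Lambda t$. Hence $u$ has a parabolic second order expansion almost everywhere. Let $a(x,t)$ and $P(x,t)\ge0$ be its coefficients. Since $u$ is a subsolution, $a\le F(P)$ almost everywhere.

As $u$ is Lipschitz in time, $a$ is the distributional derivative $u_t$. By Alexandrov's theorem, for almost every $t$ the matrix $P(\cdot,t)$ is the density of the absolutely continuous part of the nonnegative matrix-valued measure $D^2u(\cdot,t)$. Therefore $D^2u\ge P\,\dd x\,\dd t$ as measures.

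Let $\eta_\eps\ge0$ be a standard mollifier in space and time, and let $u^\eps=u*\eta_\eps$. This function is smooth and convex. Jensen's inequality on $\{A\ge0\}$ and the monotonicity of $F$ give
\begin{equation}\label{eq:moll}
u^\eps_t=a*\eta_\eps\le F(P)*\eta_\eps\le F(P*\eta_\eps)\le F(D^2u^\eps).
\end{equation}

\smallskip
\emph{Step 3: $v$ is a supersolution.}
Define $v^\eps$ and $X^\eps$ from $u^\eps$ as in \eqref{eq:v}. By (P3), they converge locally uniformly to $v$ and $X$. Fix an open set $\cO'\Subset\cO$. For small $\eps$ we have $|X^\eps|<1/2$ in $\cO'$, so $X^\eps(\cdot,t)$ is the inverse of $x\mapsto x+Du^\eps(x,t)$ there. Thus $v^\eps$ is smooth in $\cO'$, and at corresponding points
\[
D^2v^\eps=(I+D^2u^\eps)^{-1},\qquad v_t^\eps=-u_t^\eps.
\]
By \eqref{eq:moll} and \eqref{eq:FG}, we get $v^\eps_t\ge G(D^2v^\eps)$ in $\cO'$. A uniform limit of supersolutions is a viscosity supersolution.
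\end{proof}

\subsection{Regularity of the rotated potential}
We begin with a Liouville theorem for viscosity solutions.

\begin{lemma}\label{lem:Liouville}
Let $w$ be a viscosity solution to \eqref{eq:flow} on $\R^n\times\R$ with $-I\le D^2w\le I$. Then, for some constant symmetric matrix $A$, vector $b$ and number $c$,
\[
w(z,t)=\tfrac12Az\cdot z+b\cdot z+c+F(A)t.
\]
\end{lemma}

\begin{proof}
Fix $s\in\R$, and let $\tilde w$ be the solution of Theorem \ref{thm:CCY} starting from $w(\cdot,s)$ at time $s$. We claim that $w=\tilde w$ for $t\ge s$.

By \eqref{eq:timeLip}, we have $|w-\tilde w|\le2\Lambda(t-s)$. For $\eps>0$ and $T>s$, put
\[
\chi(z,t)=\eps\Big(|z|^2+2n(t-s)+\frac1{T-t}\Big).
\]
Since $F(B+2\eps I)\le F(B)+2n\eps$ for every symmetric $B$, the function $\tilde w+\chi$ is a strict classical supersolution for $s<t<T$. If $w-\tilde w-\chi$ were positive somewhere in $\R^n\times[s,T)$, it would attain its maximum at a point with $s<t<T$. This is impossible for the viscosity subsolution $w$. Hence $w\le\tilde w+\chi$. In the same way $w\ge\tilde w-\chi$, and the claim follows as $\eps\to0$.

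Thus $w$ is smooth, and $|D^3w(\cdot,t)|^2\le C(n)/(t-s)$ for all $s<t$. Letting $s\to-\infty$ shows that $w(\cdot,t)$ is a quadratic polynomial. Then $w_t=F(D^2w)$ does not depend on $z$, so $Dw$ does not depend on $t$. The lemma follows.
\end{proof}

\begin{proposition}\label{prop:smooth}
We have $v\in C^\infty(\cO)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:eq}, the function $\bar u$ in \eqref{eq:ubar} is a viscosity solution to \eqref{eq:flow} on an open set, and $-I\le D^2\bar u\le I$. Fix a point $(z_0,t_0)$ of this set. The functions
\[
w_r(z,t)=\frac{\bar u(z_0+rz,t_0+r^2t)-\bar u(z_0,t_0)-rD\bar u(z_0,t_0)\cdot z}{r^2}
\]
solve \eqref{eq:flow} on domains that exhaust $\R^n\times\R$ as $r\to0$. They satisfy $-I\le D^2w_r\le I$, the bound \eqref{eq:timeLip}, and $w_r(0,0)=|Dw_r(0,0)|=0$. Hence a sequence $w_{r_j}$ with $r_j\to0$ converges locally uniformly to an entire viscosity solution. By Lemma \ref{lem:Liouville}, the limit is a polynomial $q$ with $D^2q=A$ and $q_t=F(A)$.

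The difference $w_{r_j}-q$ solves $w_t=H(D^2w)$, where $H(B)=F(A+B)-F(A)$. For large $j$, Theorem \ref{thm:W} applies to it on $B_1\times(-7/8,1/8]$. So $\bar u$ is of class $C^{2,1/2}$ in a neighborhood of $(z_0,t_0)$. Schauder theory then gives smoothness there.
\end{proof}

\section{Proof of Theorem \ref{thm:reg} and Theorem \ref{thm:est}}\label{sec:proof}

\subsection{A family of supersolutions}
The next lemma is a form of the known evolution formula for the Jacobian of a projection. See \cite{MTW,SW} for the flow, and \cite{Y,CWY} for the stationary case. We give a direct computation.

\begin{lemma}\label{lem:Jacobi}
Let $w$ be a smooth solution to \eqref{eq:flow} whose Hessian $A=D^2w$ satisfies $-I\le A\le I$. Put $g=I+A^2$ and $\cL=\partial_t-g^{ij}\partial_{ij}$. For $0<\beta<\pi/4$, the positive smooth function
\[
\Phi_\beta=\frac{\det(\cos\beta\,I+\sin\beta\,A)}{\sqrt{\det g}}
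\]
satisfies $\cL\,\Phi_\beta^{1/n}\ge0$.
\end{lemma}

\begin{proof}
We compute at a point where $A$ is diagonal, with entries $\lambda_j=\tan\theta_j$ and $|\theta_j|\le\pi/4$. Put $h_{ijk}=\sqrt{g^{ii}g^{jj}g^{kk}}\,w_{ijk}$, which is symmetric in its indices. Differentiating \eqref{eq:flow} twice gives
\[
\cL w_{kk}=-\sum_{i,j}g^{ii}g^{jj}(\lambda_i+\lambda_j)w_{ijk}^2.
\]
Let $\zeta\in\mathbb C$ be a constant which is not an eigenvalue of $A$, and put $q_j=(1+\lambda_j^2)/(\lambda_j-\zeta)$. For any local branch of the logarithm,
\begin{align*}
\cL\log\det(A-\zeta I)
&=\sum_k\frac{\cL w_{kk}}{\lambda_k-\zeta}+\sum_{i,j,k}\frac{g^{ii}w_{ijk}^2}{(\lambda_j-\zeta)(\lambda_k-\zeta)}\\
&=\sum_{i,j,k}h_{ijk}^2\big[q_jq_k-(\lambda_i+\lambda_j)q_k\big]\\
&=\sum_{i,j,k}h_{ijk}^2\big[(q_j-\lambda_j)(q_k-\lambda_k)-\lambda_j\lambda_k\big].
\end{align*}
The last step uses the symmetry of $h$. Now $q_j-\lambda_j=(1+\lambda_j\zeta)/(\lambda_j-\zeta)$. For $\zeta=\pm\sqrt{-1}$ this equals $\pm\sqrt{-1}$. For $\zeta=-\cot\beta$ it equals $-\kappa_j$, where $\kappa_j=\tan(\theta_j-\beta)$. Combining these three cases, we find
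\[
\cL\log\Phi_\beta=\sum_{i,j,k}(1+\kappa_j\kappa_k)h_{ijk}^2.
\]
Since $|\theta_j-\theta_k|\le\pi/2$ and $|\theta_j-\beta|<\pi/2$, we have
\[
1+\kappa_j\kappa_k=\frac{\cos(\theta_j-\theta_k)}{\cos(\theta_j-\beta)\cos(\theta_k-\beta)}\ge0.
\]
Keeping only the terms with $j=k$ gives $\cL\log\Phi_\beta\ge\sum_{i,j}\kappa_j^2h_{ijj}^2$.

On the other hand,
\[
\partial_i\log\Phi_\beta=\sum_j\Big(\frac1{\lambda_j+\cot\beta}-\frac{\lambda_j}{1+\lambda_j^2}\Big)w_{ijj}=-\sum_j\kappa_jg^{jj}w_{ijj}.
\]
By the Cauchy--Schwarz inequality,
\[
|\nabla\log\Phi_\beta|_g^2=\sum_i\Big(\sum_j\kappa_jh_{ijj}\Big)^2\le n\sum_{i,j}\kappa_j^2h_{ijj}^2.
\]
Therefore
\[
\cL\,\Phi_\beta^{1/n}=\frac1n\Phi_\beta^{1/n}\Big(\cL\log\Phi_\beta-\frac1n|\nabla\log\Phi_\beta|_g^2\Big)\ge0.\qedhere
\]
\end{proof}

We apply the lemma to $\bar u$ and return to the variable $y=\sqrt2\,z$. Then $A=2D^2v-I$, and $\cL$ becomes $\partial_t-a^{ij}\partial_{ij}$ with $I\le(a^{ij})=2g^{-1}\le2I$. As $\beta\uparrow\pi/4$, the functions $\Phi_\beta^{1/n}$ converge locally uniformly in $\cO$ to
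\[
\psi=\left(\frac{2^{n/2}\det D^2v}{\sqrt{\det g}}\right)^{1/n}.
\]
Consequently, \emph{the continuous function $\psi$ satisfies \eqref{eq:WH} whenever the closed cylinder in Theorem \ref{thm:KS} lies in $\cO$.} We have $0\le\psi\le1$, because $\Phi_\beta=\prod_j\cos(\theta_j-\beta)$. Since $I\le g\le2I$, we also have
\begin{equation}\label{eq:compare}
\det D^2v\le\psi^n\le2^{n/2}\det D^2v.
\end{equation}

\subsection{Nondegeneracy of the rotated potential}
In this subsection we assume that $u$ is a convex viscosity solution in $B_1\times J$, where $J\supset(-1,0]$. We also assume that $u(0,0)=0$ and that $u(\cdot,0)$ is $M$-Lipschitz in $B_1$. Set
\[
L=M+1,\qquad \tau=\frac1{256\Lambda},\qquad \rho=\frac1{512L},
\]
and consider the open convex set
\[
S=\{y\in\R^n:v(y,0)<1/64\}.
\]

\begin{lemma}\label{lem:section}
The following statements hold.

{\rm (1)} $\partial u(0,0)\subset S\subset B_{2L}$.

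{\rm (2)} $\overline B_{1/4}(y)\times[-\tau,0]\subset\cO$ for every $y\in S$.

{\rm (3)} $\int_S\det D^2v(y,t)\,\dd y\ge|B_\rho|$ for every $t\in[-\tau,0]$.
\end{lemma}

\begin{proof}
Let $t\in[-\tau,0]$. By \eqref{eq:timeLip} and (P3),
\begin{equation}\label{eq:close}
|u(\cdot,t)-u(\cdot,0)|\le\frac1{256},\qquad |v(\cdot,t)-v(\cdot,0)|\le\frac1{256}.
\end{equation}
Let $|x|<1/2$ and $\xi\in\partial u(x,t)$. For $|h|=1/2$ we have
\[
\xi\cdot h\le u(x+h,t)-u(x,t)\le M/2+1/128,
\]
and so $|\xi|\le L$.

For $y\in S$, taking $x=0$ in \eqref{eq:strong} gives
\[
\tfrac12|X(y,t)|^2\le v(y,t)+u(0,t)<\frac1{64}+\frac1{128}<\frac1{32}.
\]
Thus $|X(y,t)|<1/4$, and (2) follows from (P1). By (P2), we also get $|y|\le L+1/4<2L$.

Now let $|x|<\rho$ and $\xi\in\partial u(x,t)$, and put $y=x+\xi$. Then $X(y,t)=x$ by (P2), and
\[
v(y,t)=x\cdot\xi+\tfrac12|x|^2-u(x,t)\le3L\rho+\frac1{256}.
\]
By \eqref{eq:close}, $v(y,0)\le7/512$, so $y\in S$. The case $x=0$, $t=0$ completes the proof of (1). We have also shown that the image of $S$ under $Dv(\cdot,t)$ contains $B_\rho$. The area formula gives (3).
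\end{proof}

\begin{proposition}\label{prop:lower}
For every $y_0\in S$, we have
\[
D^2v(y_0,0)\ge e^{-C(n)L^2}I.
\]
\end{proposition}

\begin{proof}
Choose an integer $N$ with $64L^2/\tau\le N\le65L^2/\tau$, and define $r>0$ by $r^2=\tau/(2N+2)$. Then
\begin{equation}\label{eq:Nr}
4r<1/4,\qquad Nr\ge\tfrac12\sqrt{\tau N}\ge4L.
\end{equation}
For $0\le k\le N$, let $J_k=[-(2k+1)r^2,-2kr^2]$.

We first find a cylinder on which $\psi$ is not too small. Since $S\subset B_{2L}$, we can cover $S$ by at most $(5L/r)^n$ balls of radius $r$ centered in $S$. By \eqref{eq:compare} and Lemma \ref{lem:section}(3),
\[
\int_{J_N}\int_S\psi^n\,\dd y\,\dd t\ge r^2|B_\rho|.
\]
Recall that $\psi\le1$ and $p\le1$. Hence one of the centers, say $y_N\in S$, satisfies
\begin{equation}\label{eq:start}
\fint_{B_r(y_N)\times J_N}\psi^p\ge\fint_{B_r(y_N)\times J_N}\psi^n\ge\Big(\frac{\rho}{5L}\Big)^n.
\end{equation}

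We now join this cylinder to $(y_0,0)$. Put
\[
y_k=y_0+\frac kN(y_N-y_0),\qquad Z_k=B_r(y_k)\times J_k,\qquad m_k=\Big(\fint_{Z_k}\psi^p\Big)^{1/p}.
\]
Since $S$ is convex, each $y_k$ lies in $S$. By \eqref{eq:Nr}, we have $|y_k-y_{k-1}|\le r$.

Let $1\le k\le N$ and $s=-2kr^2$. Then $[s-2r^2,s+2r^2]\subset[-\tau,0]$. So Lemma \ref{lem:section}(2) allows us to use \eqref{eq:WH} with center $y_k$. The set on the left of \eqref{eq:WH} is $Z_k$, and the set on the right contains $Z_{k-1}$. Thus
\[
m_k\le C_0\inf_{Z_{k-1}}\psi\le C_0m_{k-1}.
\]
As $(y_0,0)\in Z_0$, iteration and \eqref{eq:start} give
\[
\psi(y_0,0)\ge C_0^{-N}m_N\ge C_0^{-N}(2560L^2)^{-n/p}\ge e^{-C(n)L^2}.
\]
By \eqref{eq:compare}, a bound of the same form holds for $\det D^2v(y_0,0)$. All eigenvalues of $D^2v$ lie in $[0,1]$, so each of them is at least $\det D^2v$.
\end{proof}

\subsection{Regularity of the original potential}

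\begin{proof}[Proof of Theorems \ref{thm:reg} and \ref{thm:est}]
Suppose that $B_R(x_0)\times(t_0-R^2,t_0]\subset\Omega\times J$ and that $u(\cdot,t_0)$ has Lipschitz constant $MR<\infty$ in $B_R(x_0)$. Convex functions are locally Lipschitz, so such an $R$ exists for every $(x_0,t_0)\in\Omega\times J$. After translating, scaling and adding a constant, we may assume that $(x_0,t_0)=(0,0)$, $R=1$ and $u(0,0)=0$. These operations do not change the Hessian.

Take $y_0\in\partial u(0,0)$. Then $y_0\in S$ and $Dv(y_0,0)=0$. By Propositions \ref{prop:smooth} and \ref{prop:lower}, the map
\[
(y,t)\longmapsto(Dv(y,t),t)
\]
is a smooth diffeomorphism from a neighborhood of $(y_0,0)$ onto a neighborhood of $(0,0)$. Write its inverse as $(Y(x,t),t)$. Then
\[
U(x,t)=x\cdot Y(x,t)-v(Y(x,t),t)
\]
is smooth near $(0,0)$. This proves Theorem \ref{thm:reg}. Moreover $DU=Y$, and so
\[
0\le D^2u(0,0)=D^2v(y_0,0)^{-1}-I\le e^{C(n)(1+M)^2}I.
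\]
This is \eqref{eq:est}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $u_0^k$ be smooth convex functions converging locally uniformly to $u_0$. By \cite[Theorem 1.2]{CCY}, each $u_0^k$ is the initial value of a smooth convex solution $u^k$ on $\R^n\times(0,\infty)$. By \eqref{eq:timeLip} and convexity, the $u^k$ are locally uniformly bounded and locally uniformly Lipschitz on $\R^n\times[0,\infty)$. A subsequence therefore converges to a convex viscosity solution with initial value $u_0$. It is smooth for $t>0$ by Theorem \ref{thm:reg}. Viscosity solutions to \eqref{eq:flow} with given continuous initial data on $\R^n$ are unique, by Chen--Pang \cite{CP}.
\end{proof}

\section{Proof of Theorem \ref{thm:ex}}\label{sec:ex}

Adding variables on which a solution does not depend preserves \eqref{eq:flow}. So it suffices to prove (1) for $n=1$ and (2) for $n=2$.

\subsection{The growth rate}
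We use a grim reaper as a barrier, as in \cite{CM}, but with monotone data. Let $k=M/2$. The function
\[
\phi(x,t)=M-kt+\frac1k\log\sin(kx),\qquad 0<x<\pi/k,
\]
solves $f_t=f_{xx}/(1+f_x^2)$ and tends to $-\infty$ at both ends of the interval. Choose $\delta>0$ such that $\phi(\cdot,0)<0$ on $(0,\delta)$. Let $f_0$ be a smooth, odd, nondecreasing function equal to $M$ on $[\delta,\infty)$. Then $f_0\ge\phi(\cdot,0)$.

Let $f$ be the smooth solution of the same equation on $\R\times[0,\infty)$ with initial value $f_0$ and bounded slope \cite{EH}. By uniqueness and the maximum principle, $f(\cdot,t)$ is odd and nondecreasing, $|f|\le M$, and $f\ge\phi$ on $(0,\pi/k)$. Hence
\[
u(x,t)=\int_0^xf(\xi,t)\,\dd\xi+\int_0^t\arctan f_x(0,s)\,\dd s
\]
is a smooth convex solution to \eqref{eq:flow} with $|u_x|\le M$.

Define $x_*\in(0,\pi/(2k))$ by $\sin(kx_*)=e^{-M^2/8}$. Then
\[
x_*\le\frac{\pi}{M}e^{-M^2/8},\qquad f(x_*,1)\ge\phi(x_*,1)=\frac M4,\qquad f(0,1)=0.
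\]
By the mean value theorem, $u_{xx}(\cdot,1)\ge\frac{M^2}{4\pi}e^{M^2/8}\ge e^{M^2/8}$ at some point. This proves (1).

\subsection{Almost convex solutions}
We follow the principle of \cite{NV,WY}: we construct a smooth family of Lagrangian graphs, and view it from a direction in which it becomes vertical.

Let $a=\eps/2$, and choose $b>0$ so large that $ab^2\ge3(1+a^2)^2$. For $0\le\delta\le1$, consider
\[
\frac\delta2y^2+\frac a2z^2+\frac b2yz^2+\frac1{12}y^4+\frac12y^2z^2,\qquad (y,z)\in\R^2.
\]
Multiply this polynomial by a fixed cutoff equal to $1$ near $[-1,1]^2$, and extend it periodically with a large period. Short-time existence on the torus gives a smooth solution $w$ to \eqref{eq:flow} with this initial value. The existence time and the bounds on all derivatives of $w$ are independent of $\delta$. Below, subscripts $1$ and $2$ denote derivatives in $y$ and $z$, and $C$ is independent of $\delta$.

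When $\delta=0$, the formula for $\cL w_{11}$ in the proof of Lemma \ref{lem:Jacobi}, which holds for any smooth solution, gives
\[
\partial_tw_{11}(0,0,0)=2+\frac2{1+a^2}-\frac{2ab^2}{(1+a^2)^2}\le-2.
\]
So for small $\delta>0$ we have $\partial_tw_{11}(0,0,t)\le-1$ for $0\le t\le\delta$. Since $w_{11}(0,0,0)=\delta$, it follows that $w_{11}(0,0,\delta)\le0$.

Fix $r,r'\in(0,1)$ with $br+r^2\le\eps/4$ and $b(r')^2\le r^3/6$. Put $K=[-r,r]\times[-r',r']$. On $K\times[0,\delta]$,
\begin{align*}
w_1&=\delta y+\tfrac b2z^2+\tfrac13y^3+yz^2+O(t),\\
w_{11}&=\delta+y^2+z^2+O(t),\qquad w_{22}=a+by+y^2+O(t).
\end{align*}
For small $\delta$, we therefore have $w_{22}\le\eps$ and $\pm w_1(\pm r,z,t)\ge r^3/6$ on this set. Let $T\in(0,\delta]$ be the first time at which $w_{11}$ vanishes somewhere in $K$, say at $(y_*,z_*)$. Then $y_*^2+z_*^2\le C\delta$.

Let $R=\min\{r^3/6,r'\}$. For $(x,z)\in B_R$ and $0\le t<T$, there is a unique $y\in(-r,r)$ with $w_1(y,z,t)=x$, and it depends smoothly on $(x,z,t)$. Define
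\[
u(x,z,t)=xy-w(y,z,t)+\frac\pi2t.
\]
Then $Du=(y,-w_2)$ is bounded, and
\[
D^2u=\frac1{w_{11}}\begin{pmatrix}1&-w_{12}\\-w_{12}&w_{12}^2\end{pmatrix}-\begin{pmatrix}0&0\\0&w_{22}\end{pmatrix}\ge-\eps I.
\]
From this formula we compute
\[
\det\big(I+\sqrt{-1}\,D^2u\big)=\frac{\sqrt{-1}}{w_{11}}\det\big(I-\sqrt{-1}\,D^2w\big).
\]
Taking arguments gives $F(D^2u)=\pi/2-F(D^2w)$ modulo $2\pi$. Both sides are continuous functions of the matrix $D^2w$ on the connected set $\{w_{11}>0\}$, and they agree at $\operatorname{diag}(1,0)$. So they are equal, and $u$ solves \eqref{eq:flow}.

Finally, for small $\delta$ the points $(w_1(y_*,z_*,t),z_*)$ lie in $B_{R/2}$. At these points
\[
u_{11}=1/w_{11}(y_*,z_*,t)\to\infty\qquad\text{as }t\uparrow T.
\]
This proves (2). \hfill\qed

\end{document}
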